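# A short proof of $L^\infty_tL^{3,q}_x$ regularity for the Navier–Stokes equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Phuc's theorem that solutions of the three-dimensional Navier–Stokes equations bounded in $L^{3,q}$, $q<\infty$, are regular. The case $q=3$ is the theorem of Escauriaza, Seregin and Šverák. The only Navier–Stokes result quoted in the proof of the local theorem is the classical Caffarelli–Kohn–Nirenberg criterion. Backward uniqueness is proved here from scratch, with a weight that is essentially linear in one space variable. A change to a moving frame then removes the need for unique continuation or analyticity.

## 1. Introduction

We consider
$$\partial_tu-\Delta u+\operatorname{div}(u\otimes u)+\nabla p=0,\qquad \operatorname{div}u=0 \tag{NS}$$
in three space dimensions. For $z=(x,t)$ write $Q_r(z)=B_r(x)\times(t-r^2,t)$, omitting the centre when it is the origin. The Lorentz quasinorm $\|f\|_{L^{m,q}}$ is the norm of $\alpha\mapsto\alpha\,|\{|f|>\alpha\}|^{1/m}$ in $L^q((0,\infty),d\alpha/\alpha)$.

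**Theorem 1.** *Let $(u,p)$ solve (NS) in $Q_1$ in the sense of distributions, with*
$$u\in L^\infty(-1,0;L^2(B_1))\cap L^2(-1,0;H^1(B_1)),\qquad p\in L^{3/2}(-1,0;L^1(B_1)). \tag{1}$$
*If $u\in L^\infty(-1,0;L^{3,q}(B_1))$ for some $q<\infty$, then $u$ is Hölder continuous on $\overline{Q_{1/2}}$.*

**Theorem 2.** *Let $u$ be a Leray–Hopf solution on $\mathbb R^3$ with divergence-free datum $u_0\in L^2$. If $u\in L^\infty(0,T;L^{3,q}(\mathbb R^3))$ for some $q<\infty$, then $u$ is smooth on $\mathbb R^3\times(0,T]$. If also $u_0\in L^3$, then $u\in L^5(\mathbb R^3\times(0,T))$, and every Leray–Hopf solution with datum $u_0$ equals $u$ up to time $T$.*

These are Theorems 1.5 and 1.7 of Phuc [Ph], except that he assumes the stronger condition $p\in L^2_tL^1_x$ in Theorem 1.

### Earlier work

Escauriaza, Seregin and Šverák [ESS] proved the case $q=3$. They blow up at a point and obtain a limit that vanishes at the final time. Its vorticity vanishes far from the origin by a backward uniqueness theorem, and then everywhere by a unique continuation theorem. These two theorems rest on two different Carleman inequalities.

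Phuc quotes both theorems. To reach $3<q<\infty$ he adds a local energy bound, proved by iteration, and a new $\varepsilon$-regularity criterion.

Later results include:

- regularity up to a flat boundary (Barker [B]);
- blow-up criteria in critical Besov spaces for the Cauchy problem (Gallagher–Koch–Planchon [GKP], Albritton [A]);
- regularity in $L^\infty_tL^{3,\infty}_x$ under a smallness condition on one time slice (Choe–Wolf–Yang [CWY], and Seregin [S] in the local setting);
- quantitative bounds (Tao [T] for $q=3$, Feng–He–Wang [FHW] in Lorentz spaces).

As far as I know, all these proofs use the same two steps, backward uniqueness and unique continuation, or quantitative forms of them. Wu and Zhang [WZ] prove half-space backward uniqueness with one Carleman inequality, even for variable coefficients. Their argument still ends by quoting unique continuation.

### What is new

The contribution is the proof. It keeps the blow-up strategy of [ESS] and simplifies it in three places.

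1. **Backward uniqueness has an elementary proof** (Lemma 3). For bounded solutions in a half-space, which is all we need, the weight $e^{at^2x_1}$ suffices. There is no preliminary Gaussian decay estimate and no second Carleman inequality.

2. **Unique continuation is not needed** (Step 5). We apply the same lemma in a moving half-space. Followed backward in time, the half-space waits far from the origin until it reaches a time interval on which the limit is regular. During that interval it sweeps across space.

3. **Compactness follows from one energy estimate** (Steps 2 and 3). We need no iteration lemma, no new $\varepsilon$-regularity criterion and no Stokes maximal regularity. We never construct a pressure or an energy inequality for the limit.

Several devices are borrowed. The pressure splitting and the use of $L^4$ come from [ESS, Ph], and the decay argument at infinity in weak $L^3$ comes from [CWY]. Splitting a conjugated operator into symmetric and antisymmetric parts is Carleman's method in its standard form. Truncated weights and moving weights are familiar from work such as [EKPV].

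### Tools

We use the Sobolev inequality, the Aubin–Lions lemma, and the boundedness of the Riesz transforms $R_i$ on $L^m$ and $L^{m,\infty}$ for $1<m<\infty$. We also use
$$\|f\|_{L^s(E)}\le C|E|^{\frac1s-\frac1m}\|f\|_{L^{m,\infty}(E)}\qquad(1\le s<m), \tag{2}$$
$$\|f\|_{L^4}^4\le 6\,\|f\|_{L^{3,\infty}}^2\|f\|_{L^6}^2. \tag{3}$$
Both follow from the layer-cake formula. For (3), split the integral at the height $\|f\|_{L^6}^2/\|f\|_{L^{3,\infty}}$.

A distributional solution of (NS) in a cylinder is *suitable* if $u\in L^\infty_tL^2_x\cap L^2_tH^1_x$, $p\in L^{3/2}$, and, in distributions,
$$\partial_t|u|^2-\Delta|u|^2+2|\nabla u|^2+\operatorname{div}\big((|u|^2+2p)u\big)\le0. \tag{4}$$
Put
$$Y(u,p;z,r)=r^{-2}\iint_{Q_r(z)}\big(|u|^3+|p|^{3/2}\big).$$
The following criterion is due to Caffarelli, Kohn and Nirenberg [CKN]. For this form see [Lin], [NRS] and [ESS, Lemma 2.2].

**Theorem CKN.** *There are absolute constants $\varepsilon_0>0$ and $c_0,c_1,\dots$ with the following property. If $(u,p)$ is suitable in $Q_r(z)$ and $Y(u,p;z,r)<\varepsilon_0$, then for each $j\ge0$ the function $\nabla^ju$ is Hölder continuous on $\overline{Q_{r/2}(z)}$ and is bounded there by $c_jr^{-1-j}$.*

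## 2. Backward uniqueness in a half-space

Let $H=\{x\in\mathbb R^3:x_1>0\}$. The next lemma is the bounded, smooth case of [ESS, Theorem 5.1].

**Lemma 3.** *Let $w:H\times[0,T]\to\mathbb R^3$ be such that $\nabla^jw$ and $\partial_t\nabla^jw$ are bounded and continuous for every $j\ge0$. Suppose that, for some constant $K$,*
$$|\partial_tw-\Delta w|\le K(|w|+|\nabla w|),\qquad w(\cdot,T)=0.$$
*Then $w\equiv0$.*

**Proof.** Multiplying $w$ by $(1+|x|^2)^{-1}$ preserves the hypotheses, with a larger $K$. So we may assume that all the listed derivatives are $O((1+|x|^2)^{-1})$. This justifies the integrations by parts below. By cutting $[0,T]$ into short intervals and starting with the last, we may also assume
$$32\,T(K^2+1)\le1.$$
A prime denotes $\partial/\partial x_1$. The symbols $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ refer to $L^2(H\times(0,T))$.

Fix $\epsilon\in(0,1)$. Let $f=\chi(x_1)w$, where $\chi$ is smooth, $\chi=0$ for $x_1\le\epsilon$, and $\chi=1$ for $x_1\ge2\epsilon$. Then
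$$|f_t-\Delta f|\le K(|f|+|\nabla f|)+g, \tag{5}$$
where $g=|f_t-\Delta f|\,\mathbf 1_{\{x_1\le2\epsilon\}}\in L^2$. Put $G=\int_H|\nabla f(x,0)|^2dx$.

*The weight.* For $a\ge1/(\epsilon T^2)$ and $0<\delta\le1/a$, set
$$\phi=at^2\,\frac{1-e^{-\delta x_1}}{\delta},\qquad V=\phi_t+(\phi')^2.$$
The function $\phi$ and each of its derivatives are bounded, and $\phi\uparrow at^2x_1$ as $\delta\downarrow0$. Since $\phi'=at^2e^{-\delta x_1}$, we have
$$\phi'\ge0,\qquad -1\le\phi''\le0,\qquad \phi''''\le0,\qquad V'=2\phi'\Big(\frac1t+\phi''\Big)\ge0. \tag{6}$$
Moreover, for $x_1\ge\epsilon$,
$$V_t=\frac{\phi_t+4(\phi')^2}{t}\ge\frac VT,\qquad V_t\ge\phi_{tt}\ge a\epsilon\ge\frac1{T^2}. \tag{7}$$
Here we used $1-e^{-\delta\epsilon}\ge\delta\epsilon/2$.

*The estimate.* Let $v=e^\phi f$. Then $e^\phi(f_t-\Delta f)=Av+Sv$, where
$$Av=v_t+2\phi'v'+\phi''v,\qquad Sv=-\Delta v-Vv.$$
We have $v=0$ at $t=T$, and $\phi=V=0$ at $t=0$. Integration by parts gives
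$$
\begin{aligned}
2\langle v_t,Sv\rangle&=\iint V_t|v|^2-G,\\
2\langle2\phi'v'+\phi''v,\,-Vv\rangle&=2\iint\phi'V'|v|^2\ \ge\ 0,\\
2\langle2\phi'v'+\phi''v,\,-\Delta v\rangle&=\iint\big(4\phi''|v'|^2-\phi''''|v|^2\big)\ \ge\ -4\|\nabla v\|^2,
\end{aligned}
$$
where the inequalities use (6). The left sides add up to $2\langle Av,Sv\rangle$. Hence
$$E:=\|Sv\|^2+\iint V_t|v|^2\ \le\ \|Av+Sv\|^2+4\|\nabla v\|^2+G. \tag{8}$$

Let $N=\|v\|^2+\|\nabla v\|^2+\|\phi'v\|^2$, which is finite. We have $\|\nabla v\|^2=\langle Sv,v\rangle+\iint V|v|^2$ and $(\phi')^2\le V$. Together with (7), this gives
$$N\le T\|Sv\|^2+\frac2T\|v\|^2+2\iint V|v|^2\le4TE. \tag{9}$$
By (5), $|Av+Sv|\le K(|v|+|\nabla v|+|\phi'v|)+e^\phi g$, so
$$\|Av+Sv\|^2\le4K^2N+4\|e^\phi g\|^2.$$
Inserting this in (8) and using (9), we find
$$N\le16T(K^2+1)N+16T\|e^\phi g\|^2+4TG\le\tfrac12\big(N+\|e^\phi g\|^2+G\big).$$
Since $\phi\le2a\epsilon T^2$ on the support of $g$, it follows that
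$$\|e^\phi f\|^2\le N\le e^{4a\epsilon T^2}\big(\|g\|^2+G\big).$$

*Conclusion.* Let $\delta\downarrow0$. By monotone convergence,
$$\iint e^{2a(t^2x_1-2\epsilon T^2)}|f|^2\le\|g\|^2+G.$$
The right side does not depend on $a$. Letting $a\to\infty$ shows that $f=0$ wherever $t^2x_1>2\epsilon T^2$, and $f=w$ on that set. Since $\epsilon$ is arbitrary and $w$ is continuous, $w\equiv0$. ∎

## 3. The local theorem

Under (1), the equation shows that $\frac d{dt}\int u\cdot\psi\,dx\in L^1(-1,0)$ for every $\psi\in C_c^\infty(B_1)$. As $u\in L^\infty_tL^2_x$, it has a representative that is weakly continuous from $[-1,0]$ to $L^2(B_1)$. We always use this representative.

We prove the following pointwise statement. For suitable solutions, a criterion of this kind is known from [CWY, S].

**Proposition 4.** *Let $(u,p)$ solve (NS) in $Q_1$ and satisfy (1). Assume $\|u(t)\|_{L^{3,\infty}(B_1)}\le M$ for a.e. $t$. Let $z_0=(x_0,t_0)\in\overline{Q_{1/2}}$ satisfy*
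$$\lim_{r\to0}\ r^{-2}\int_{B_r(x_0)}|u(x,t_0)|\,dx=0. \tag{10}$$
*Then $u$ is Hölder continuous on a neighbourhood of $z_0$ in $\mathbb R^3\times(-\infty,0]$.*

**Proposition 4 implies Theorem 1.** The spaces $L^{3,q}$ increase with $q$. So the weak $L^3$ bound holds, and we may assume $1<q<\infty$. Then $L^{3,q}(B_1)$ is reflexive, and weak continuity gives $u(t_0)\in L^{3,q}(B_1)$ for every $t_0$. By (2),
$$r^{-2}\int_{B_r(x_0)}|u(x,t_0)|\,dx\le C\|u(t_0)\|_{L^{3,q}(B_r(x_0))}.$$
Because $q<\infty$, the right side tends to $0$ by dominated convergence in the integral defining the quasinorm. Thus (10) holds at every point of the compact set $\overline{Q_{1/2}}$, and a finite covering finishes the proof. ∎

### Proof of Proposition 4

**Step 1. The solution is suitable.** By (3) and the Sobolev inequality, $u\in L^4(Q_1)$. Extend $u$ by zero outside $B_1$ and write, summing over $i$ and $j$,
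$$p=\pi+h,\qquad \pi=R_iR_j(u_iu_j).$$
Then $\pi\in L^2(Q_1)$, and $\|\pi(t)\|_{L^{3/2,\infty}(\mathbb R^3)}\le CM^2$ for a.e. $t$. Taking the divergence of (NS) shows that $h(t)$ is harmonic in $B_1$ for a.e. $t$. By (1) and the mean value property,
$$h\in L^{3/2}(-1,0;L^\infty(B_{3/4})).$$
In particular $p\in L^{3/2}(Q_{3/4})$.

Mollify (NS) in $x$ and test with $2\varphi u^\sigma$, where $u^\sigma$ is the mollified velocity and $\varphi\in C_c^\infty(Q_{3/4})$. Every term converges as $\sigma\to0$, because $\nabla u$ and $u\otimes u$ are in $L^2$, $p$ is in $L^{3/2}$, and $u$ is in $L^3$. The limit is (4), with equality. So $(u,p)$ is suitable in $Q_{3/4}$.

**Step 2. Blow-up.** Define
$$u_\lambda(x,t)=\lambda u(x_0+\lambda x,\,t_0+\lambda^2t),$$
and define $p_\lambda,\pi_\lambda,h_\lambda$ in the same way with the prefactor $\lambda^2$. Let $I=(-2,0)$. Fix a ball $B=B_R(y)$, let $2B=B_{2R}(y)$, and take $\lambda$ small depending on $B$.

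The weak-type bounds on $u$ and $\pi$ are scale invariant. So (2) gives, for a.e. $t\in I$,
$$\|u_\lambda(t)\|_{L^{12/5}(2B)}+\|\pi_\lambda(t)\|_{L^{6/5}(2B)}\le C(M,R). \tag{11}$$
A change of variables gives
$$\|h_\lambda\|_{L^{3/2}(I;L^\infty(2B))}\le\lambda^{2/3}\|h\|_{L^{3/2}(-1,0;L^\infty(B_{3/4}))}\longrightarrow0. \tag{12}$$

Take a standard cutoff $\zeta\in C_c^\infty(2B)$ with $\zeta=1$ on $B$. Test the energy equality with $\zeta^2$ and use (11):
$$
\begin{aligned}
\frac12\frac d{dt}\|\zeta u_\lambda\|_{L^2}^2+\|\nabla(\zeta u_\lambda)\|_{L^2}^2
&=\int|u_\lambda|^2|\nabla\zeta|^2+\int\big(|u_\lambda|^2+2\pi_\lambda+2h_\lambda\big)\,\zeta u_\lambda\cdot\nabla\zeta\\
&\le C(M,R)\big(1+\|\zeta u_\lambda\|_{L^6}+\|h_\lambda\|_{L^\infty(2B)}\big).
\end{aligned}
$$
The $L^6$ term is absorbed on the left by the Sobolev and Young inequalities. Integrating in time and using (11), (12) and (3), we get, for small $\lambda$,
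$$\int_I\int_{B}\big(|\nabla u_\lambda|^2+|u_\lambda|^4\big)\le C(M,R). \tag{13}$$
The constant does not depend on the centre $y$.

By (NS) and (11)–(13), $\partial_tu_\lambda$ is bounded in $L^{3/2}(I;W^{-1,6/5}(B))$. The Aubin–Lions lemma gives compactness of $u_\lambda$ in $L^2(B\times I)$, hence in $L^3(B\times I)$ by (13). The Arzelà–Ascoli theorem gives compactness in $C(\bar I;W^{-1,6/5}(B))$. A diagonal argument yields $\lambda_k\to0$ and a field $U$ such that, writing $u_k=u_{\lambda_k}$ and so on,
$$u_k\to U\quad\text{a.e., in }L^3(B\times I),\text{ and in }C(\bar I;W^{-1,6/5}(B)),\quad\text{for every ball }B.$$

By Fatou's lemma,
$$\|U(t)\|_{L^{3,\infty}(\mathbb R^3)}\le M\ \text{ for a.e. }t,\qquad \sup_y\int_I\int_{B_R(y)}|U|^4\le C(M,R). \tag{14}$$
Condition (10) says that $u_\lambda(\cdot,0)\to0$ in $L^1_{\rm loc}$. Therefore
$$U(\cdot,0)=0. \tag{15}$$
Finally $\operatorname{div}U=0$, and $\omega=\operatorname{curl}U$ satisfies, in distributions,
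$$\partial_t\omega-\Delta\omega=-\operatorname{curl}\operatorname{div}(U\otimes U). \tag{16}$$

**Step 3. Smallness of $U$ implies regularity.** Let $L\ge2$. For $z=(y,s)\in\mathbb R^3\times[-1,0]$ and $0<r\le1$, put
$$\Phi(z,r)=r^{-2}\int_{s-r^2}^s\int_{B_{Lr}(y)}|U|^3.$$
In $\pi_k=R_iR_j(u_{k,i}u_{k,j})$, split the source into its parts inside and outside $B_{Lr}(y)$. The inner part contributes at most $C\|u_k(t)\|^2_{L^3(B_{Lr}(y))}$ to the $L^{3/2}$ norm of $\pi_k(t)$. On $B_r(y)$, the contribution of the outer part is bounded pointwise by
$$C\int_{|\xi-y|\ge Lr}\frac{|u_k(\xi,t)|^2}{|\xi-y|^3}\,d\xi\le\frac{CM^2}{(Lr)^2}.$$
Here we summed over dyadic shells, using $\int_{B_R(y)}|u_k|^2\le CM^2R$ from (2). With (12) and the $L^3$ convergence, we obtain
$$\limsup_{k\to\infty}Y(u_k,p_k;z,r)\le C_*\Phi(z,r)+C_*M^3L^{-3}$$
for an absolute constant $C_*$. Fix $L$ so that the last term is less than $\varepsilon_0/2$, and put $\eta=\varepsilon_0/(2C_*)$. Then
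$$\Phi(z,r)<\eta\quad\Longrightarrow\quad Y(u_k,p_k;z,r)<\varepsilon_0\ \text{ for all large }k. \tag{17}$$

In that case Theorem CKN applies to $u_k$, and letting $k\to\infty$ gives
$$|\nabla^jU|\le c_jr^{-1-j}\quad\text{on }B_{r/2}(y)\times[s-r^2/4,\,s],\qquad j\ge0.$$
Since $U$ is continuous in time with values in distributions, these bounds make each $\nabla^jU$ jointly continuous on this set. There (16) reads
$$\partial_t\omega-\Delta\omega=\omega\cdot\nabla U-U\cdot\nabla\omega, \tag{18}$$
so each $\partial_t\nabla^j\omega$ is also continuous, with a bound depending only on $j$ and $r$.

**Step 4. Two regions where $U$ is regular.**

*(a) There is $\rho$ such that each $\nabla^jU$ is bounded on $\{|x|>\rho\}\times[-1,0]$.*

For $\alpha>0$ and a.e. $t$, (2) and (14) give
$$\int_{B_L(y)}|U(t)|^2\le\alpha^2|B_L|+CM^2\,\big|B_L(y)\cap\{|U(t)|>\alpha\}\big|^{1/3}.$$
The set $\{|U(t)|>\alpha\}$ has finite measure, and $\alpha$ is arbitrary. So the left side tends to $0$ as $|y|\to\infty$. It is also at most $CM^2L$. By dominated convergence, $\|U\|_{L^2(B_L(y)\times I)}\to0$.

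Interpolating with the $L^4$ bound in (14) gives $\|U\|_{L^3(B_L(y)\times I)}\to0$. Hence there is $\rho$ such that $\Phi((y,s),1)<\eta$ whenever $|y|>\rho$ and $s\in[-1,0]$. Step 3 gives (a).

*(b) For a.e. $s\in(-1,0)$ there is $\tau\in(0,1+s)$ such that each $\nabla^jU$ is bounded on $\mathbb R^3\times[s-\tau,s]$.*

Let $s$ be a Lebesgue point of the integrable function $F(t)=\int_{B_{\rho+L}}|U(t)|^4$. Then $\int_{s-r^2}^sF=O(r^2)$ as $r\to0$. By Hölder's inequality, uniformly for $|y|\le\rho$,
$$\Phi((y,s),r)\le r^{-2}\big(|B_L|\,r^5\big)^{1/4}\Big(\int_{s-r^2}^sF\Big)^{3/4}=O(r^{3/4}).$$
Choose $r<\sqrt{1+s}$ so small that this is less than $\eta$. Step 3 and (a) give (b), with $\tau=r^2/4$.

**Step 5. A moving half-space.** Take $s$ and $\tau$ as in (b), with $U(s)\in L^{3,\infty}(\mathbb R^3)$. For any speed $\beta>0$, consider
$$D_\beta=\{(x,t):\ s-\tau\le t\le0,\ \ x_1>\rho+\beta(t-s)\}.$$
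The points of $D_\beta$ with $t\ge s$ lie in region (a), and those with $t<s$ lie in region (b). Define
$$w(x,t)=\omega\big(x+(\rho+\beta(t-s))e_1,\ t\big),\qquad(x,t)\in H\times[s-\tau,0].$$
By Steps 3 and 4, all $\nabla^jw$ and $\partial_t\nabla^jw$ are bounded and continuous. The change of frame adds only the term $\beta\,\partial_1w$ to (18), so
$$|\partial_tw-\Delta w|\le\Big(\beta+\sup_{D_\beta}\big(|U|+|\nabla U|\big)\Big)\big(|w|+|\nabla w|\big).$$
Also $w(\cdot,0)=0$ by (15). Lemma 3 gives $\omega=0$ on $D_\beta$.

As $\beta\to\infty$, the sets $D_\beta$ cover $\mathbb R^3\times[s-\tau,s)$. By continuity, $\omega(\cdot,s)=0$ on $\mathbb R^3$. So $U(\cdot,s)$ is curl free and divergence free, hence harmonic. It is bounded, hence constant, and it lies in $L^{3,\infty}(\mathbb R^3)$, hence is zero. This holds for a.e. $s$, so
$$U=0\quad\text{a.e. in }\mathbb R^3\times(-1,0).$$

**Step 6. Conclusion.** Now $\Phi(0,1)=0$. By (17), for some large $k$,
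$$Y(u,p;z_0,\lambda_k)=Y(u_k,p_k;0,1)<\varepsilon_0.$$
If $t_0=0$, Theorem CKN finishes the proof. If $t_0<0$, the strict inequality persists when $z_0$ is replaced by $z_1=(x_0,t_1)$ with $t_1$ slightly larger than $t_0$. Then $Q_{\lambda_k/2}(z_1)$ is a neighbourhood of $z_0$, and Theorem CKN applies again. ∎

**Remark.** Proposition 4 also gives the remaining regularity theorem of [Ph], Theorem 1.6 there. Its hypotheses amount to (1) and $|u(x,t)|\le g(x)/|x|$, where $g$ is bounded and $g(x)\to0$ as $x\to0$. This bound puts $u$ in $L^\infty_tL^{3,\infty}_x$, and it passes to every time slice by weak continuity. So (10) holds at every point.

## 4. The global theorem

The passage from Theorem 1 to Theorem 2 is standard, and we follow [ESS, Ph]. Write $\Sigma_T=\mathbb R^3\times(0,T)$. We use three classical facts.

- **(i)** A Leray–Hopf solution in $L^4(\Sigma_T)$ satisfies the energy equality on $[0,T]$ (Lions [Lio]).
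- **(ii)** A Leray–Hopf solution in $L^5(\Sigma_T)$ is smooth on $\mathbb R^3\times(0,T]$ and agrees there with every Leray–Hopf solution having the same datum (Ladyzhenskaya–Prodi–Serrin; see [ESS, §1]).
- **(iii)** A divergence-free datum in $L^2\cap L^3$ has a Leray–Hopf solution that lies in $L^5(\Sigma_\delta)$ for some $\delta>0$ (see [K] and [ESS, Theorem 7.4]).

**Proof of Theorem 2.** The energy bounds give $u\in L^3(\Sigma_T)$. So the associated pressure $p=R_iR_j(u_iu_j)$ lies in $L^{3/2}(\Sigma_T)$. After rescaling, Theorem 1 and Step 1 apply in every cylinder $Q_r(z)\subset\Sigma_T$. Thus $u$ is continuous on $\mathbb R^3\times(0,T]$, and $(u,p)$ is suitable in every such cylinder.

Fix $\delta\in(0,T)$. Since $|u|^3+|p|^{3/2}$ is integrable on $\Sigma_T$, we have $Y(u,p;(x,t),\sqrt\delta)<\varepsilon_0$ for all $t\in[\delta,T]$ once $|x|$ is large. By Theorem CKN and continuity, $u$ is bounded on $\mathbb R^3\times[\delta,T]$. It therefore lies in $L^5$ of that set.

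By (3), $u\in L^4(\Sigma_T)$. So (i) shows that $u$, restarted at time $\delta$, is again a Leray–Hopf solution. By (ii) it is smooth on $\mathbb R^3\times(\delta,T]$, and $\delta$ is arbitrary.

If $u_0\in L^3$, then (iii) and (ii) give $u\in L^5(\Sigma_\delta)$ for some $\delta>0$. Hence $u\in L^5(\Sigma_T)$, and uniqueness follows from (ii). ∎
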